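# A SHORT PROOF OF MAXIMAL REGULARITY FOR THE NEUMANN PROBLEM ON A SMOOTH CONVEX SET OF A HILBERT SPACE

Claude

*Autonomous unpublished manuscript*

We give a self-contained proof of the theorem of Barbu, Da Prato and Tubaro on the Kolmogorov equation of a reflected Ornstein–Uhlenbeck process. We penalize with the distance from the convex set instead of its square. A single inequality for polynomials then yields both the second order regularity and the Neumann condition.

*AMS subject classifications.* 35R15, 47D07, 60J60.

*Key words and phrases.* Kolmogorov operators, Neumann problem, convex sets, Gaussian measures, penalization.

## 1. Introduction

An Ornstein–Uhlenbeck process in a Hilbert space $H$, reflected at the boundary $\Sigma$ of a convex set $K$, is formally described by

$$dX+(AX+N_K(X))\,dt\ni dW,\qquad X(0)=x,$$

where $N_K$ is the normal cone and $W$ is a cylindrical Wiener process. Its elliptic Kolmogorov equation is

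$$\begin{cases}\lambda\varphi-\frac12\operatorname{Tr}[D^2\varphi]+\langle x,AD\varphi\rangle=f&\text{in }K,\\ \langle D\varphi,\mathbf n\rangle=0&\text{on }\Sigma,\end{cases}\tag{1.1}$$

where $\mathbf n$ is the exterior unit normal.

In finite dimensions the process was constructed by Cépa [8], and Da Prato and Lunardi [11] studied (1.1) by penalization. In infinite dimensions, Nualart and Pardoux [15] and Zambotti [16] treated the cone of nonnegative functions.

For a smooth $K$ with nonempty interior, Barbu, Da Prato and Tubaro ([3], Theorem 4.4; see also [4]) considered the penalized equation

$$\lambda\varphi_\varepsilon-\tfrac12\operatorname{Tr}[D^2\varphi_\varepsilon]+\langle x,AD\varphi_\varepsilon\rangle+\tfrac1\varepsilon\langle x-\Pi_K(x),D\varphi_\varepsilon\rangle=f\quad\text{in }H,\tag{1.2}$$

where $\Pi_K$ is the projection on $K$. Their theorem says that $\varphi_\varepsilon$ converges in $W^{1,2}$ to the weak solution $\varphi$ of (1.1), that $D^2\varphi$ and $A^{1/2}D\varphi$ are square integrable, and that the Neumann condition holds in the sense of traces. The proof uses a core theorem for (1.2), Malliavin's co-area formula and a compact embedding.

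The closest later work is by Da Prato and Lunardi [13]. They questioned the argument for the boundary condition in [3] and gave another proof, which also covers convex potentials and less regular sets. It rests on their whole-space theorem [12], obtained from Schauder and gradient estimates in $\mathbb R^n$, and on the trace theory of Celada and Lunardi [7]. For the Ornstein–Uhlenbeck operator of the Malliavin calculus, Cappa [5] combined that trace theory with classical boundary regularity on cylindrical approximations of $K$. See [6] for the weighted case.

Our proof of the theorem of [3] needs none of these results. Let $d$ be the distance from $K$. We use the potential $d/\varepsilon$ in place of the potential $d^2/(2\varepsilon)$ behind (1.2). This has two effects.

* The added drift is bounded. So the penalized equation has approximate solutions $p_\varepsilon$ that are polynomials, and no elliptic regularity is required.
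* The potential has a corner along $\Sigma$. So the identity that bounds $D^2p_\varepsilon$ also bounds $\varepsilon^{-1}\int_\Sigma\langle Dp_\varepsilon,\mathbf n\rangle^2$, and the Neumann condition follows without a divergence theorem on $K$.

The tools themselves are classical. The identity is the integrated Bochner formula [2], used for quadratic penalization in [3, 11, 13]. Perturbation by a bounded drift appears, for another purpose, in Section 5.2 of [3]. Lemma 3.1 is modeled on the lemmas of Céa and Strang [9]. Surface measures on graphs are an old construction (see [14]), and the distance is a familiar exact penalty in optimization [10]. To our knowledge, their combination in Propositions 4.1 and 4.2 has not been used for this problem.

Section 2 constructs the Sobolev spaces, the surface measure and the traces. Section 3 shows that the limit does not depend on the penalization. Section 4 contains the estimates and the main result, Theorem 4.3.

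*Assumptions.* The space $H$ is real and separable. As in [3], we assume the following.

**Hypothesis 1.1.**

(i) $A$ is self-adjoint and has an orthonormal basis of eigenvectors, $Ae_k=\alpha_ke_k$, with $\alpha_k>0$ and $\sum_k\alpha_k^{-1}<\infty$.

(ii) $K=\{g\le1\}$ has nonempty interior $\mathring K$, where $g$ is of class $C^\infty$ and $D^2g$ is uniformly positive definite.

Thus $K$ is bounded, $Dg\neq0$ on $\Sigma=\{g=1\}$, and $\mathbf n=Dg/|Dg|$ on $\Sigma$.

*Notation.* We write $x_k=\langle x,e_k\rangle$, and $D_k$ for the derivative along $e_k$. Let $\mu$ be the centered Gaussian measure with covariance $Q=\frac12A^{-1}$. Under $\mu$ the $x_k$ are independent, with densities $G_k(t)=(\alpha_k/\pi)^{1/2}e^{-\alpha_kt^2}$. We set $\nu=\mu(\cdot\cap K)/\mu(K)$, although it is convenient to compute with $\mu$.

The space $\mathcal P$ of polynomials in finitely many $x_k$ is dense in $L^2(H,\mu)$, by the Hermite expansion. We denote by $\mathcal C$ the space of $C^1$ functions on $H$ whose gradient has polynomial growth. Since $K$ is bounded, $\mathcal C$ and $C_b^1(H)$ have the same restrictions to $K$.

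The function $d$ is convex and $1$-Lipschitz, and $D(d^2/2)=x-\Pi_K(x)$ is $1$-Lipschitz. For $x\notin K$ we put $\mathbf n(x)=\mathbf n(\Pi_K(x))$. Then $\mathbf n$ is continuous on $H\setminus\mathring K$, and $Dd=\mathbf n$ on $K^c$.

A *weight* $\rho$ is either $\mathbb 1_K$ or a continuous function with values in $(0,1]$. We write $\|\cdot\|_\rho$ for the norm of $L^2(\rho\mu)$, using the Hilbert–Schmidt norm for Hessians. The subscript $K$ stands for $\rho=\mathbb 1_K$, and no subscript for $\rho=1$.

Throughout, $\lambda>0$ and $f\in L^2(K,\nu)$ are fixed, and $f$ is extended by $0$ outside $K$.

## 2. The measure $\mu$ on $K$ and on its boundary

### 2.1. Integration by parts

Let $U\ge0$ be Lipschitz on $H$ and let $\rho=e^{-2U}$. For $p\in\mathcal P$ define the finite sum

$$L_Up=\sum_k\Big(\tfrac12D_k^2p-\alpha_kx_kD_kp-D_kU\,D_kp\Big),$$

and write $L=L_0$. Let $v$ be Lipschitz on balls, with a constant that grows at most polynomially in the radius. The partial derivatives of $U$ and $v$ exist a.e., and one-dimensional integration by parts in each variable of $p$ gives

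$$\int_H(L_Up)\,v\,\rho\,d\mu=-\frac12\int_H\sum_kD_kp\,D_kv\;\rho\,d\mu.\tag{2.1}$$

Expanding the square and taking $v=p$, we get for every $\kappa>0$

$$\|\kappa p-L_Up\|_\rho^2=\kappa^2\|p\|_\rho^2+\kappa\|Dp\|_\rho^2+\|L_Up\|_\rho^2.\tag{2.2}$$

### 2.2. Sobolev spaces

For every weight $\rho$, the gradient on $\mathcal C$ is closable in $L^2(\rho\mu)$. Indeed, let $u_j\to0$ and $Du_j\to F$. By Fubini's theorem, along a subsequence, $u_j\to0$ and $D_ku_j\to F_k$ in $L^2_{\rm loc}$ of the interval $\{\rho>0\}$ on almost every line parallel to $e_k$. Hence $F_k=0$.

The domain of the closure is denoted by $W^{1,2}(\rho)$, and by $W^{1,2}(K,\nu)$ when $\rho=\mathbb 1_K$. The space $W_A^{1,2}(K,\nu)$ consists of its elements with $\|A^{1/2}Du\|_K<\infty$. The space $W^{2,2}(K,\nu)$ is the closure of the smooth functions under the norm $\|u\|_K+\|Du\|_K+\|D^2u\|_K$.

Let $\mathcal X$ be the Hilbert space obtained by completing $\mathcal P$ under

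$$\|p\|_{\mathcal X}^2=\lambda^2\|p\|_K^2+\lambda\|Dp\|_K^2+\tfrac14\|D^2p\|_K^2+\tfrac12\|A^{1/2}Dp\|_K^2.$$

Closability, applied to $u$ and to each $D_ku$, shows that these completions embed injectively in $W^{1,2}(K,\nu)$. In particular,

$$\mathcal X\subset W^{2,2}(K,\nu)\cap W_A^{1,2}(K,\nu).$$

### 2.3. The surface measure and the trace

Given $x_0\in\Sigma$, choose $e=\pm e_k$ with $\langle\mathbf n(x_0),e\rangle>0$, and set $n_e=\langle\mathbf n,e\rangle$. Write $(y,t)$ for $y+te$ with $y\perp e$, so that $\mu=\mu'(dy)\,G_k(t)\,dt$.

By the implicit function theorem, $x_0$ has an open neighborhood $O=B\times(t_0-2\tau,t_0+2\tau)$ in which $K$ is the region $\{t\le b(y)\}$, with $b$ continuous and $|b-t_0|<\tau$. We may also assume that $n_e\ge c>0$ on $O\setminus\mathring K$. We call $O$ a *box*. Countably many boxes cover $\Sigma$.

**Lemma 2.1.** *There is a Borel measure $\mu_\Sigma$ on $\Sigma$ such that, in every box and for every Borel $F\ge0$,*

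$$\int_{\Sigma\cap O}F\,d\mu_\Sigma=\int_B\frac{FG_k}{n_e}(y,b(y))\,\mu'(dy).\tag{2.3}$$

*If $F\ge0$ is continuous on $H\setminus\mathring K$ and bounded on bounded sets, then*

$$\int_\Sigma F\,d\mu_\Sigma\le\liminf_{\delta\to0}\frac1\delta\int_{\{0<d<\delta\}}F\,d\mu.\tag{2.4}$$

*For every box there is a constant $C_O$ such that*

$$\int_{\Sigma\cap O}u^2\,d\mu_\Sigma\le C_O\big(\|u\|_K^2+\|Du\|_K^2\big),\qquad u\in\mathcal C.\tag{2.5}$$

*Proof.* Above the graph of $b$, the function $t\mapsto d(y,t)$ increases from $0$ with derivative $n_e\ge c$. Its inverse therefore satisfies $0<t(y,r)-b(y)\le r/c$. Let $F$ be bounded and continuous on $O\setminus\mathring K$. For $\delta<c\tau$, the substitution $r=d(y,t)$ gives

$$\frac1\delta\int_{O\cap\{0<d<\delta\}}F\,d\mu=\int_B\frac1\delta\int_0^\delta\frac{FG_k}{n_e}(y,t(y,r))\,dr\,\mu'(dy).$$

By dominated convergence, this tends to the right side of (2.3) as $\delta\to0$.

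If $F$ vanishes outside the intersection of two boxes, the left side is the same for both. So the finite measures defined by (2.3) agree on overlaps, and they define $\mu_\Sigma$. To get (2.4), apply the same limit to $\chi_iF$, where $\{\chi_i\}$ is a continuous partition of unity subordinate to a countable cover by boxes, and sum over $i$.

Finally, the fundamental theorem of calculus gives

$$u(y,b(y))^2\le\int_{b(y)-\tau}^{b(y)}\Big(\frac2\tau u^2+2\tau(D_ku)^2\Big)(y,t)\,dt.$$

Integrating in $y$ gives (2.5), since $n_e\ge c$ and $G_k$ is bounded above and away from $0$ on $O$. □

By (2.5), restriction to $\Sigma$ extends to a trace $\gamma$, which is continuous from $W^{1,2}(K,\nu)$ to $L^2(\Sigma\cap O,\mu_\Sigma)$ for every box. Apply (2.5) to each $D_ku$ and sum over $k$. This defines $\gamma(Du)$ for $u\in W^{2,2}(K,\nu)$ and shows that

$$u\mapsto\langle\gamma(Du),\mathbf n\rangle\quad\text{is bounded from }\mathcal X\text{ to }L^2(\Sigma\cap O,\mu_\Sigma).\tag{2.6}$$

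**Remark 2.2.** These notions agree with those of [3]. The measure $\mu_\Sigma$ is the surface measure given by the level sets of $d$. With $g-1$ in place of $d$, the same substitution gives $|Dg|^{-1}\mu_\Sigma$, and the normalization of [1] is $|Q^{1/2}\mathbf n|\mu_\Sigma$. All three measures have the same null sets.

In [3], $|Q^{1/2}\mathbf n|\gamma(Du)$ is defined as an $L^2(\Sigma)$ limit along smooth approximations of $u$ in $W^{2,2}(K,\nu)$. Passing to an a.e. convergent subsequence shows that this gives the same trace as ours.

## 3. The Dirichlet form

For a bounded Borel function $\rho\ge0$, set

$$a_\rho(u,v)=\int_H\Big(\lambda uv+\tfrac12\langle Du,Dv\rangle\Big)\rho\,d\mu,\qquad[u]_\rho=a_\rho(u,u)^{1/2}.$$

Let $\rho$ be a weight and $h\in L^2(\rho\mu)$. By the Riesz theorem there is a unique $R_\rho h\in W^{1,2}(\rho)$ such that

$$a_\rho(R_\rho h,v)=\int_Hhv\,\rho\,d\mu\qquad\text{for all }v\in W^{1,2}(\rho).$$

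The weak solutions of (1.1) and (1.2) are

$$\varphi=R_Kf,\qquad\varphi_\varepsilon=R_{\exp(-d^2/\varepsilon)}f.$$

Thus $\varphi=(\lambda I-N)^{-1}f$, where $N$ is the self-adjoint operator of the form $\frac12\int_K\langle Du,Dv\rangle\,d\nu$.

In [3], equation (1.2) is understood through the closure of its operator on exponential functions. This gives the same $\varphi_\varepsilon$. Indeed, integration by parts shows that each exponential function is the weak solution for its own right side, and $R_\rho$ is continuous.

**Lemma 3.1.** *Let $\rho_\varepsilon$ be continuous weights that equal $1$ on $K$ and tend to $0$ pointwise on $K^c$. If $\|f_\varepsilon-f\|_{\rho_\varepsilon}\to0$, then $R_{\rho_\varepsilon}f_\varepsilon\to\varphi$ in $W^{1,2}(K,\nu)$.*

*Proof.* Fix $\psi\in\mathcal C$. Put $u_\varepsilon=R_{\rho_\varepsilon}f_\varepsilon$, $v=u_\varepsilon-\psi$ and $\sigma_\varepsilon=\rho_\varepsilon\mathbb 1_{K^c}$. Testing the equations for $u_\varepsilon$ and $\varphi$ with $v$ and $v|_K$, we find

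$$[v]_{\rho_\varepsilon}^2=\int_H(f_\varepsilon-f)v\,\rho_\varepsilon\,d\mu+a_K(\varphi-\psi,v)-a_{\sigma_\varepsilon}(\psi,v).$$

By the Cauchy–Schwarz inequality,

$$[u_\varepsilon-\psi]_K\le[v]_{\rho_\varepsilon}\le\lambda^{-1/2}\|f_\varepsilon-f\|_{\rho_\varepsilon}+[\varphi-\psi]_K+[\psi]_{\sigma_\varepsilon}.$$

The last term tends to $0$ by dominated convergence. Hence $\limsup\,[u_\varepsilon-\varphi]_K\le2[\varphi-\psi]_K$, and the right side is arbitrarily small for a suitable $\psi$. □

## 4. Penalization by the distance

For $\varepsilon>0$ we now take

$$U=d/\varepsilon,\qquad\rho_\varepsilon=e^{-2d/\varepsilon},\qquad M_\varepsilon p=L_Up=Lp-\tfrac1\varepsilon\mathbb 1_{K^c}\langle\mathbf n,Dp\rangle.$$

### 4.1. Approximate solutions and their estimate

**Proposition 4.1.** *The space $(\lambda-M_\varepsilon)\mathcal P$ is dense in $L^2(\rho_\varepsilon\mu)$.*

*Proof.* We use the following fact twice. Let $S,T$ be linear maps from $\mathcal P$ into a Hilbert space. If $S$ has dense range and $\|Tp\|\le q\|Sp\|$ with $q<1$, then $S+T$ has dense range. Indeed, let $w$ be orthogonal to the range of $S+T$ and let $Sp_j\to w$. Then $\|w\|^2=-\lim\langle w,Tp_j\rangle\le q\|w\|^2$, so $w=0$.

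Fix $\kappa>\max(\lambda,\varepsilon^{-2})$. The operator $\kappa-L$ is injective by (2.2). For each $m$, it preserves the finite-dimensional space of polynomials of degree at most $m$ in $x_1,\dots,x_m$. Hence $(\kappa-L)\mathcal P=\mathcal P$. Again by (2.2),

$$\|(L-M_\varepsilon)p\|\le\varepsilon^{-1}\|Dp\|\le\varepsilon^{-1}\kappa^{-1/2}\|(\kappa-L)p\|.$$

So $(\kappa-M_\varepsilon)\mathcal P$ is dense in $L^2(\mu)$, and therefore in $L^2(\rho_\varepsilon\mu)$. Finally, (2.2) gives

$$\|(\lambda-\kappa)p\|_{\rho_\varepsilon}\le(1-\lambda/\kappa)\,\|(\kappa-M_\varepsilon)p\|_{\rho_\varepsilon},$$

so we may replace $\kappa$ by $\lambda$. □

**Proposition 4.2.** *For every $p\in\mathcal P$,*

$$\|p\|_{\mathcal X}^2+\frac1{2\varepsilon}\int_\Sigma\langle Dp,\mathbf n\rangle^2\,d\mu_\Sigma\le\|\lambda p-M_\varepsilon p\|_{\rho_\varepsilon}^2.\tag{4.1}$$

*Proof.* We round off the corner of $U$. For $\delta>0$, let $\theta(r)=r^2/(2\delta)$ on $[0,\delta]$ and $\theta(r)=r-\delta/2$ for $r\ge\delta$. Put $V=\theta(d)/\varepsilon$ and $w=e^{-2V}$. The function $V$ is convex, and

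$$DV(x)=\frac{x-\Pi_K(x)}{\varepsilon\max(d(x),\delta)}.$$

This is $\varepsilon^{-1}$ times the projection of $(x-\Pi_K(x))/\delta$ on the unit ball. So $DV$ is Lipschitz and $|DV|\le1/\varepsilon$.

Let $p$ depend on $x_1,\dots,x_m$. By the theorems of Rademacher and Fubini, the Hessian $D^2V$ in these $m$ variables exists a.e. For $k\le m$,

$$D_kL_Vp=L_VD_kp-\alpha_kD_kp-\sum_{h\le m}D_kD_hV\,D_hp.$$

Apply (2.1) first to the pair $(p,L_Vp)$ and then to the pairs $(D_kp,D_kp)$. This gives

$$\begin{aligned}\|L_Vp\|_w^2&=-\frac12\sum_k\int_HD_kp\;D_kL_Vp\;w\,d\mu\\&=\frac14\|D^2p\|_w^2+\frac12\|A^{1/2}Dp\|_w^2+\frac12\int_H\langle D^2V\,Dp,Dp\rangle\,w\,d\mu.\end{aligned}$$

The last integrand is nonnegative because $V$ is convex. In the layer $\{0<d<\delta\}$ we have $w\ge e^{-\delta/\varepsilon}$ and $V=d^2/(2\varepsilon\delta)$. Since $d$ is convex, at a.e. point of the layer and for all $\xi\in\operatorname{span}(e_1,\dots,e_m)$,

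$$\varepsilon\delta\,\langle D^2V\xi,\xi\rangle=\langle\mathbf n,\xi\rangle^2+d\,\langle D^2d\;\xi,\xi\rangle\ge\langle\mathbf n,\xi\rangle^2.$$

As $w=1$ on $K$, it follows that

$$\|L_Vp\|_w^2\ge\frac14\|D^2p\|_K^2+\frac12\|A^{1/2}Dp\|_K^2+\frac{e^{-\delta/\varepsilon}}{2\varepsilon}\cdot\frac1\delta\int_{\{0<d<\delta\}}\langle Dp,\mathbf n\rangle^2\,d\mu.$$

Let $\delta\to0$. Then $w\to\rho_\varepsilon$ and $DV\to\varepsilon^{-1}\mathbb 1_{K^c}\mathbf n$ pointwise and boundedly, so the left side tends to $\|M_\varepsilon p\|_{\rho_\varepsilon}^2$. On the right side we use (2.4). Inserting the resulting inequality in (2.2), with $\kappa=\lambda$, proves (4.1). □

### 4.2. Passage to the limit

We can now prove Theorem 4.4 of [3], with an explicit estimate.

**Theorem 4.3.** *Assume Hypothesis 1.1. Let $\lambda>0$ and $f\in L^2(K,\nu)$. Let $\varphi=(\lambda I-N)^{-1}f$, and let $\varphi_\varepsilon$ be the solution of (1.2). Then:*

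(i) *$\varphi_\varepsilon\to\varphi$ in $L^2(K,\nu)$ and $D\varphi_\varepsilon\to D\varphi$ in $L^2(K,\nu;H)$ as $\varepsilon\to0$;*

(ii) *$\varphi\in W^{2,2}(K,\nu)\cap W_A^{1,2}(K,\nu)$, and*

$$\int_K\Big(\lambda^2\varphi^2+\lambda|D\varphi|^2+\tfrac14\operatorname{Tr}[(D^2\varphi)^2]+\tfrac12|A^{1/2}D\varphi|^2\Big)d\nu\le\int_Kf^2\,d\nu;$$

(iii) *$\langle\gamma(D\varphi),\mathbf n\rangle=0$ $\mu_\Sigma$-a.e. on $\Sigma$. In particular, $|Q^{1/2}\mathbf n|\langle\gamma(D\varphi),\mathbf n\rangle\in L^2(\Sigma,\mu_\Sigma)$.*

*Proof.* *Step 1. Convergence.* Statement (i) is Lemma 3.1 with the weights $e^{-d^2/\varepsilon}$ and $f_\varepsilon=f$.

*Step 2. Regularity.* By Proposition 4.1, choose $p_\varepsilon\in\mathcal P$ such that $f_\varepsilon=\lambda p_\varepsilon-M_\varepsilon p_\varepsilon$ satisfies $\|f_\varepsilon-f\|_{\rho_\varepsilon}\le\varepsilon$. By (2.1), $p_\varepsilon=R_{\rho_\varepsilon}f_\varepsilon$. Lemma 3.1 then shows that $p_\varepsilon\to\varphi$ in $W^{1,2}(K,\nu)$. Since $\|f\|_{\rho_\varepsilon}=\|f\|_K$, inequality (4.1) gives

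$$\|p_\varepsilon\|_{\mathcal X}^2+\frac1{2\varepsilon}\int_\Sigma\langle Dp_\varepsilon,\mathbf n\rangle^2\,d\mu_\Sigma\le(\|f\|_K+\varepsilon)^2.\tag{4.2}$$

So $p_\varepsilon$ converges weakly in $\mathcal X$ along some sequence $\varepsilon\to0$, and the limit must be $\varphi$. Thus $\varphi\in\mathcal X$ and $\|\varphi\|_{\mathcal X}\le\|f\|_K$. Squaring and dividing by $\mu(K)$ gives (ii).

*Step 3. The Neumann condition.* By (2.6), along the same sequence, $\langle Dp_\varepsilon,\mathbf n\rangle$ converges weakly to $\langle\gamma(D\varphi),\mathbf n\rangle$ in $L^2(\Sigma\cap O,\mu_\Sigma)$ for every box $O$. By (4.2), it converges strongly to $0$. Since countably many boxes cover $\Sigma$, (iii) follows. □

Every element of $D(N)$ has the form $(\lambda I-N)^{-1}f$, so we recover Corollary 4.5 of [3].

**Corollary 4.4.** *The domain of $N$ satisfies*

$$D(N)\subset\big\{\varphi\in W^{2,2}(K,\nu)\cap W_A^{1,2}(K,\nu):\ \langle\gamma(D\varphi),\mathbf n\rangle=0\ \ \mu_\Sigma\text{-a.e.}\big\}.$$

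**Remark 4.5.** Since $M_\varepsilon=L$ on $K$, the polynomials $p_\varepsilon$ satisfy $\lambda p_\varepsilon-Lp_\varepsilon\to f$ in $L^2(K,\nu)$. By (4.2), also $\langle Dp_\varepsilon,\mathbf n\rangle\to0$ in $L^2(\Sigma,\mu_\Sigma)$. So both lines of (1.1) hold as strong limits. No bound on the derivatives of $g$ was needed. The reverse inclusion in Corollary 4.4, conjectured in Remark 4.7 of [3], is not addressed here.
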